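# Multi-parameter Module Approximation by rounding: short proofs of its guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MMA algorithm of Loiseaux, Carrière and Blumberg builds an interval decomposable module from the barcodes of a multi-parameter persistence module along a $\delta$-grid of diagonal lines. Their main result consists of three guarantees. With a compatible matching function, all diagonal barcodes are preserved up to $2\delta$. For an interval decomposable module and its induced matching function, the interleaving and bottleneck errors are at most $\delta$. These errors vanish when $\delta$ is small enough.

We give short proofs of the three guarantees, for any number of parameters and with the same constants, by rounding points to the lattices contained in the grid of lines. The printed pseudo-code and one auxiliary claim of the original article need corrections, which we state and support with counterexamples.

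**Keywords:** multi-parameter persistent homology, interval modules, fibered barcode, approximation

## 1 Introduction

Persistent homology (PH) studies a data set through the homology of a growing family of spaces built from it. The homology groups and the maps between them form a *persistence module*.

**Single-parameter PH.** A module indexed by $\mathbb R$ with finite-dimensional spaces splits into interval summands. Their supports form its *barcode*, which is complete and stable.

**Multi-parameter PH.** Modules indexed by $\mathbb R^n$ need not split in this way, but their restrictions to diagonal lines do. The MMA algorithm of Loiseaux, Carrière and Blumberg [8] computes the barcodes of a module $M$ along a grid of such lines and sorts the bars into groups with a matching function. Each group gives one summand of the output $\tilde M$.

**Contributions.** We reprove the guarantees of [8] from one observation. The union of the grid lines is also the union of the lattices $(t,\dots,t)+\delta\mathbb Z^n$, and rounding to such a lattice preserves the order.

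1. **MMA returns approximate decompositions** (Proposition 3; [8, Proposition 3]). For a compatible matching function and every diagonal line $l$,
$$d_B\big(\mathcal B(M|_l),\mathcal B(\tilde M|_l)\big)\le 2\delta .$$
One rounding shows that the corners computed by the algorithm have no effect on grid lines.

2. **For interval decomposable modules, $d_I(M,\tilde M)\le d_B(M,\tilde M)\le\delta$** (Proposition 5; [8, Proposition 5]). A summand and its approximation contain the same lattice points, so rounding gives the interleaving. No estimate on the position of endpoints is needed. The bound holds both on the rectangle used in [8] and on all of $\mathbb R^n$.

3. **For small $\delta$, the recovery is exact** (Proposition 6; [8, Proposition 12]). For each corner of a summand, we name the cell of the grid that produces it. We need only two of the four geometric assumptions of [8].

Two qualifications are necessary. First, the guarantees fail for the pseudo-code of [8] read literally, already for the free module on one generator. We prove them with the corrections listed in Remark 1. Second, [8, Proposition 3(i)] also asserts that the output has no additional bars on grid lines. This is false for general compatible matching functions (Example 3). We bound the length of these bars, and we show that there are none for induced matching functions and for a natural class of matching functions when $n=2$.

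**Related work.** The only earlier proofs we know are those of [8]. There, the bound $\delta$ rests on locating endpoints in rectangle hulls of nearby endpoints (Lemma 6 and Proposition 7). Exact recovery rests on these estimates, on an analysis of minimal pseudo-corners, and on a descent through intersections of facets (Lemmas 8–11). We use none of these constructions. Our Lemma 4 develops a reduction modulo $\delta$ that occurs in one case of the proof of [8, Proposition 3]. Lemma 7 reproves some elementary facts from [8], and the use of a Kan extension is suggested there.

Our tools are classical. Interleaving a module with its discretization goes back to Chazal et al. [4]; see [2, 7, 10] for grids in several parameters. The comparison of nearby slices is due to Cerri et al. [3] and Landi [6]. Lemma 1 is a standard property of L-convex sets [9]. Dey and Xin [5] give a general interleaving criterion for interval modules, which we do not need.

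**Outline.** Section 2 fixes notation and Section 3 describes the algorithm. Section 4 proves the first guarantee and Section 5 the other two. Section 6 concerns matching functions for $n=2$, and Section 7 contains the counterexamples.

## 2 Background

**Notations.** Let $n\ge2$, let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, and let $\mathbf 1=(1,\dots,1)$. We write $x\le y$, or $x<y$, when the inequality holds in every coordinate. The symbols $\wedge$ and $\vee$ denote coordinatewise minimum and maximum, and $R_{a,a'}=\{x\in\mathbb R^n: a\le x<a'\}$. Lengths and balls refer to the sup norm, and cubes are axis-parallel.

**Persistence modules.** A module is a functor from $(\mathbb R^n,\le)$ to finite-dimensional vector spaces over a field $\Bbbk$. A set $A$ is *convex* if $x\le y\le z$ and $x,z\in A$ imply $y\in A$. It then defines a module $\Bbbk^A$, equal to $\Bbbk$ on $A$ with identity maps and to zero elsewhere. An *interval* is a convex set that is connected through comparabilities. Every $\Bbbk^A$ is the direct sum of the interval modules on the components of $A$.

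Throughout, $M$ is finitely presented and $K=\{x:\alpha\le x\le\beta\}$ *characterizes* $M$. This means that $M_x=0$ unless $x\ge\alpha$, and that every map $M_{x\wedge\beta}\to M_x$ is an isomorphism. The support of an interval summand of $M$ is then a finite union of nonempty rectangles $R_{a,a'}$, where $a\in K$ and each $a'_j$ is either at most $\beta_j$ or infinite.

A *diagonal line* is a set $l=p+\mathbb R\mathbf 1$. The barcode $\mathcal B(M|_l)$ consists of segments $[b,d)$ of $l$, with *birthpoint* $b$ and *deathpoint* $d$. We allow $d=\boldsymbol\infty=(\infty,\dots,\infty)$.

**Distances between modules.** An *$\varepsilon$-interleaving* is a pair of natural families of maps $N_x\to N'_{x+\varepsilon\mathbf 1}$ and $N'_x\to N_{x+\varepsilon\mathbf 1}$ whose two composites are transition maps. The interleaving distance $d_I$ is the infimum of such $\varepsilon$. The bottleneck distance $d_B$ between two decompositions is the infimum of the $\varepsilon$ for which their summands, padded with zero modules, can be arranged in $\varepsilon$-interleaved pairs. Thus $d_I\le d_B$. Restrictions to $K$ are extended by zero.

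Besides the existence of barcodes, we use one external result, the *algebraic stability theorem* [1, 4]. If two single-parameter modules are $\varepsilon$-interleaved, then some partial bijection between their barcodes moves endpoints by at most $\varepsilon$ and leaves unmatched only bars of length at most $2\varepsilon$.

**Grids.** *In all definitions and proofs we rescale so that $\delta=1$.* A *grid line* is a diagonal line through a point of $\mathbb Z^n$. The union of the grid lines is
$$\Lambda=\bigcup_{t\in\mathbb R}(t\mathbf 1+\mathbb Z^n).$$
Two distinct grid lines are *consecutive* if they differ by a vector of $\{0,1\}^n$. Fix an *offset* $r\ge1$, and let $L$ be the set of grid lines at distance at most $r$ from $K$. The line through $x\in\Lambda$ belongs to $L$ if and only if
$$x_j-x_i\le\beta_j-\alpha_i+2r\quad\text{for all } i,j. \tag{1}$$

The *cell* of $z\in\mathbb Z^n$, called a surrounding set in [8], consists of the lines through the points $z+u$ with $u\in\{0,1\}^{n-1}\times\{0\}$. Its *tube* is the Euclidean convex hull of these lines, namely $z+\{x: x_n\le x_j\le x_n+1\text{ for all }j\}$.

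**Lemma 1 (Rounding).** *A set defined by inequalities $x_j\le x_i+m_{ij}$ with $m_{ij}\in\mathbb Z$, such as a tube, is closed under $\wedge$ and $\vee$. It is also closed under rounding up, and under rounding down, to any lattice $t\mathbf 1+\mathbb Z^n$.*

*Proof.* Each operation acts in the same way on all coordinates, is nondecreasing, and commutes with adding an integer. It therefore preserves each inequality. ∎

## 3 Candidate decompositions and the MMA algorithm

### 3.1 Approximate decompositions and matching functions

**Definition 1.** An interval decomposable module $\tilde M$ is a *candidate decomposition* of $M$ if $\mathcal B(M|_l)\subseteq\mathcal B(\tilde M|_l)$ for all $l\in L$. It is an *approximate decomposition* if, in addition, the two barcodes are at bottleneck distance at most $2\delta$ on every diagonal line.

The algorithm uses a matching function only to sort the bars on the lines of $L$ into *groups*, each with at most one bar per line.

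**Definition 2.** A matching function is *compatible* if every group $B$ satisfies the following.

- **(C1)** No two birthpoints of $B$ satisfy $b<b'$, and no two deathpoints satisfy $d<d'$.
- **(C2)** If $B$ has a bar of length greater than $2\delta$ on $l$, then it has a bar on every line of $L$ consecutive to $l$.

If $M=\bigoplus_I\Bbbk^I$ is interval decomposable, the *induced* matching function has one group for each summand $I$, made of the nonempty bars $I\cap l$ with $l\in L$.

As in the proof of [8, Proposition 3], condition (C1) concerns all pairs of bars of a group.

### 3.2 The algorithm

Labels are read from *flat sets* in hyperplanes $\{x_j=a\}$. We allow two conventions, which agree when $n=2$.

- With *cubical labels*, a flat set is the vertex set of a unit $(n-1)$-cube in the hyperplane.
- With *printed labels* [8, Algorithm 3], it is the intersection of the hyperplane with the lines of a cell. If $q$ is its greatest point, it consists of the points
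$$q-u\quad\text{and, if } j\ne n,\quad q-u+e_j-\mathbf 1,\qquad u\in\{0,1\}^n,\ u_j=u_n=0. \tag{2}$$

For each group $B$, the algorithm does the following.

**Step 1 (Labels).** If a flat set in $\{x_j=a\}$ consists of birthpoints of $B$, each of its points receives the label $(j,a)$.

**Step 2 (Corners).** Every birthpoint is a *birth corner*. Next, consider each cell whose lines all carry labelled birthpoints of $B$, with no two labels $(j,a)\neq(j,a')$. Set $c_j=a$ if a label $(j,a)$ occurs in the cell. Otherwise let $c_j$ be the least $j$-th coordinate of its birthpoints. If $c$ lies in the tube of the cell, it is also a birth corner.

*Death corners* are obtained in the same way from deathpoints, with maxima in place of minima. An infinite deathpoint is a corner and receives no label.

**Step 3 (Summand).** Let $A_B$ be the union of the rectangles $R_{c,c'}$ over all birth corners $c$ and death corners $c'$. Extend it away from $K$ by setting $\tilde I_B=\rho^{-1}(A_B)$, where
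$$\rho(x)_j=\min_i\,(x_i+w_{ij}),\qquad w_{jj}=0,\qquad w_{ij}=\lceil\beta_j-\alpha_i\rceil\quad(i\ne j).$$

The output is $\tilde M=\bigoplus_B\Bbbk^{\tilde I_B}$. The set $A_B$ is the intersection of an upset and a downset, and $\rho$ preserves the order. Hence $\tilde I_B$ is convex and $\tilde M$ is interval decomposable. When computing $d_B(M,\tilde M)$, we count one summand per group, as the hypothesis of [8, Proposition 5] does through its bijection $\nu$.

**Lemma 2.** *The map $\rho$ commutes with diagonal translations, fixes $K$ pointwise, and satisfies $\rho(x)\le x$ and $\rho(x)_j-\rho(x)_i\le w_{ij}$. It translates each grid line onto a line of $L$. Moreover $M\circ\rho\cong M$, and $\rho^{-1}(I)=I$ for every interval summand $\Bbbk^I$ of $M$.*

*Proof.* The first sentence follows from the definition and the inequality $w_{kj}\le w_{ki}+w_{ij}$. The second follows from (1), since the $w_{ij}$ are integers. If $x\ge\alpha$, then $x\wedge\beta=\rho(x\wedge\beta)\le\rho(x)\le x$. Hence $\rho(x)\wedge\beta=x\wedge\beta$, and $M_{\rho(x)}\to M_x$ is an isomorphism. If $x\not\ge\alpha$, both spaces vanish. The same argument applies to summands. ∎

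**Remark 1 (Differences from the printed pseudo-code).**

1. Algorithm 4 of [8] sends unlabelled coordinates to infinity outside $K$, which gives wrong outputs (Example 1). We use the Kan extension $\rho^{-1}$ instead. It changes nothing on lines that meet $K$.
2. We keep all endpoints as corners. It is asserted in [8] that each birthpoint lies above a birth corner, and dually. When this holds our change has no effect, but it can fail (Example 2).
3. We state in Step 2 that the cell has an endpoint on every line, that its labels agree, and that $c$ lies in its tube. The proof of [8, Proposition 3] takes these three properties for granted.
4. The proof of [8, Lemma 8] treats flat sets as cubes. By (2), the printed ones need not be cubes when $n\ge3$. This matters only for exact recovery (Example 4), and we treat both conventions.

## 4 Approximation guarantee for general modules

**Proposition 3 (Approximation).** *If the matching function is compatible, then $\tilde M$ is an approximate decomposition of $M$. More precisely:*

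1. *On every grid line $l$, the barcode $\mathcal B(\tilde M|_l)$ consists of $\mathcal B(M|_l)$ and possibly some additional bars of length at most $2\delta$.*
2. *On every diagonal line $l$, one has $d_B(\mathcal B(M|_l),\mathcal B(\tilde M|_l))\le2\delta$.*

The next lemma lets us ignore labels and corners until Section 5.2.

**Lemma 4 (Only endpoints matter on grid lines).** *A point $x\in\Lambda$ belongs to $A_B$ if and only if $b\le x<d$ for some birthpoint $b$ and some deathpoint $d$ of $B$.*

*Proof.* The condition is sufficient because endpoints are corners. Conversely, let $c\le x$ be the birth corner of a cell, and round $c$ up to a point $p$ of the lattice $x+\mathbb Z^n$. Then $p\le x$, and $p$ lies on a line of the cell by Lemma 1. The birthpoint $b$ on this line has a label, so $b_j=c_j\le p_j$ for some $j$. Since $b$ and $p$ lie on the same diagonal line, $b\le p\le x$. For a death corner $c'>x$, apply the symmetric argument to a point $x+\varepsilon\mathbf 1\le c'$ with $\varepsilon>0$. ∎

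*Proof of Proposition 3.* **Item 1.** By Lemma 2, it suffices to describe $A_B\cap l$ for each group $B$ and each $l\in L$.

Suppose that $B$ has a bar $[b_l,d_l)$ on $l$. This bar lies in $A_B$. By Lemma 4, any other point $x\in A_B\cap l$ would give $b\le x<b_l$ or $d_l\le x<d$, contrary to (C1). So $A_B\cap l$ is exactly this bar.

It remains to show that $B$ has a bar on $l$ whenever $A_B\cap l$ contains two points $x$ and $x+2\cdot\mathbf 1$. By Lemma 4, there are endpoints with $b\le x$ and $x+2\cdot\mathbf 1<d$. Let $p$ be the last point below $x$ on the line of $b$. It shares a coordinate with $x$, so $x-p\in\mathbb Z^n$. Consider the points
$$p_m=(p+m\mathbf 1)\wedge x,\qquad m=0,1,2,\dots,$$
which go from $p$ to $x$. Their lines belong to $L$ by (1) and Lemma 1, and successive lines are equal or consecutive. Both $p_m$ and $p_m+2\cdot\mathbf 1$ lie in $R_{b,d}\subseteq A_B$. So if $B$ has a bar on the line of $p_m$, that bar is longer than $2$, and (C2) gives a bar on the line of $p_{m+1}$. Since $B$ has a bar on the line of $p_0$, it has one on $l$.

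**Item 2.** Write $l=p+\mathbb R\mathbf 1$, choose $z\in\mathbb Z^n$ with $\|p-z\|_\infty\le\frac12$, and let $l'=z+\mathbb R\mathbf 1$. The transition maps of any module give a $\frac12$-interleaving between its slices along $l$ and $l'$. By Item 1, the barcodes of $M$ and $\tilde M$ along $l'$ are at distance at most $1$. Algebraic stability and the triangle inequality give the bound $\frac12+1+\frac12=2$. ∎

## 5 Guarantees for interval decomposable modules

In this section $M=\bigoplus_I\Bbbk^I$, and the matching function is induced. We write $A$ and $\tilde I$ for the sets that Step 3 attaches to the group of $I$. They are empty if the group is empty.

### 5.1 Interleaving and bottleneck bounds

**Proposition 5 (Stability).** *The modules $M$ and $\tilde M$ have the same barcode on every grid line, and*
$$d_I(M,\tilde M)\le d_B(M,\tilde M)\le\delta .$$
*The same inequalities hold for $M|_K$ and $\tilde M|_K$.*

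*Proof.* Let $x$ lie on a line of $L$. If $x\in I$, then $x\in A$. If $x\in A$, then $x$ lies between two points of $I$ by Lemma 4, so $x\in I$. With Lemma 2, this gives $\tilde I\cap\Lambda=I\cap\Lambda$, which proves the first assertion.

In particular, $N=\Bbbk^I$ and $N'=\Bbbk^{\tilde I}$ have the same restriction to $\mathbb Z^n$. Consider the maps
$$N_x\longrightarrow N_{\lceil x\rceil}=N'_{\lceil x\rceil}\longrightarrow N'_{x+\mathbf 1},$$
and the maps obtained by exchanging $N$ and $N'$. They are natural because $x\mapsto\lceil x\rceil$ preserves the order. Their composites are transition maps because $N$ and $N'$ have the same map from $\lceil x\rceil$ to $\lceil x+\mathbf 1\rceil$. So they form a $1$-interleaving. The same argument applies to the convex sets $I\cap K$ and $\tilde I\cap K$. ∎

**Remark 2.** The bound on $K$ uses only that $I$ and $\tilde I$ have the same lattice points in $K$. It therefore holds for the uncorrected pseudo-code on every input where that code reproduces the bars of each summand. Propositions 3 and 5 also hold if Step 2 keeps only the endpoints, as in the implementation described in [8]. Lemma 4 is then true by definition.

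### 5.2 Exact recovery

We now consider the endpoints of $I$ along all diagonal lines. Take the set of birthpoints in a hyperplane $\{x_j=a\}$, and then the closure of its relative interior. If the result is nonempty, it is a *lower facet of codirection $j$*. *Upper facets* are defined from deathpoints.

**Proposition 6 (Exact recovery).** *Use cubical labels and the offset $2\delta$. Assume that every summand $I$ satisfies the following.*

- **(H1)** *Each point of a facet lies in an $(n-1)$-cube of side $2\delta$ contained in that facet.*
- **(H2)** *A closed ball of radius $\delta$ meets at most one lower facet, and at most one upper facet, of each codirection.*

*Then $\tilde I=I$ for every $I$, so $d_I(M,\tilde M)=d_B(M,\tilde M)=0$. The same holds with printed labels if $2\delta$ is replaced by $3\delta$ in the offset and in (H1).*

These are the first and third of the four conditions that define $\delta$-discretely presented intervals in [8]. To see that they hold for small $\delta$, take a finite presentation of $M$. Let $\gamma$ be the least positive difference between corresponding coordinates of the degrees of its generators and relations. Facets are unions of faces of the rectangular grid through these degrees. Both versions of the proposition therefore apply whenever $\delta\le\delta_{\rm exact}:=\gamma/3$.

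Births and deaths are symmetric. Let $I^+$ be the convex set obtained by replacing each rectangle $R_{a,a'}$ of $I$ with $\{x: a<x\le a'\}$. The finite deathpoints are the last points of $I^+$ on diagonal lines, and $x\mapsto-x$ preserves cells and flat sets. So each statement of the next lemma has a mirror image for $I^+$ and deathpoints.

**Lemma 7 (Endpoints and facets).**

1. *If $x\in I$ and $x-\varepsilon e_j\notin I$ for all small $\varepsilon>0$, then $x$ lies on a lower facet of codirection $j$.*
2. *A point between two birthpoints is a birthpoint. A birthpoint labelled $(j,a)$ lies on a lower facet in $\{x_j=a\}$.*
3. *The birthpoints on the lines of a cell lie in a closed ball of radius $1$.*

*Proof.* (1) Such a point is a birthpoint, by convexity. Since $I$ is a finite union of half-open rectangles, the hypothesis persists when the other coordinates of $x$ are slightly increased.

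(2) Let $b\le x\le b'$, where $b$ and $b'$ are birthpoints. Then $x\in I$, and $x-\varepsilon\mathbf 1\in I$ would force $b'-\varepsilon\mathbf 1\in I$. So $x$ is a birthpoint. For the second assertion, note that the least and greatest points of a flat set span an $(n-1)$-dimensional rectangle.

(3) Write these birthpoints as $z+u+s_u\mathbf 1$. By convexity, none is strictly below another. Hence $|s_u-s_v|\le1$, and each coordinate varies by at most $2$. ∎

*Proof of Proposition 6.* **The inclusion $\tilde I\subseteq I$.** We show that every birth corner lies above a point of $I$. By symmetry, every finite death corner then lies below a point of $I^+$. Convexity gives $A\subseteq I$, and Lemma 2 gives $\tilde I\subseteq I$.

Let $c$ be the birth corner of a cell. Translate so that this is the cell of $0$; then $c_n\le c_k\le c_n+1$ for all $k$. Let $J$ be the set of coordinates that occur in its labels. Let $u$ be the indicator vector of $J\setminus\{n\}$, and let $b=u+s\mathbf 1$ be the birthpoint on the line through $u$. It has a label $(j,c_j)$ with $j\in J$, so $s=c_j-u_j\le c_n$. Hence
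$$b_k=s\le c_k\qquad\text{for all }k\notin J.$$

We can therefore move from $b$ to $b\wedge c$ by lowering coordinates in $J$, one at a time. Suppose that this path leaves $I$ while coordinate $j$ is being lowered. By Lemma 7(1), its last point in $I$ lies on a facet of codirection $j$, at a level greater than $c_j$. By Lemma 7(2), a birthpoint of the cell lies on such a facet at level $c_j$. The ball of Lemma 7(3) contains the birthpoints of the cell, hence also $c$ and the whole path. This contradicts (H2). Thus $b\wedge c\in I$.

**The inclusion $I\subseteq\tilde I$.** Every $x\in I$ satisfies $g\le x<h$, where $g$ is minimal among the lower corners of the rectangles of $I$ and $h$ is maximal among their upper corners. Extend $\rho$ to infinite coordinates by the same formula. Then $g=\rho(g)\le\rho(x)<\rho(h)$. It suffices to find a birth corner below $g$ and a death corner above $\rho(h)$.

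We treat $h$ first. If $h=\boldsymbol\infty$, all bars of $I$ are infinite and $\boldsymbol\infty$ is the death corner. Otherwise, let $E\neq\varnothing$ be the set of finite coordinates of $h$, and put
$$y_j=h_j\quad(j\in E),\qquad y_k=\max\{\rho(h)_k,\ \beta_k+2\}\quad(k\notin E).$$
Then $\rho(h)\le y\le h$. By maximality, $h$ is the only upper corner of a rectangle of $I$ that lies above $y$. For $j\in E$, define
$$F_j=\{x:\ x\le h,\ x_j=h_j,\ \|x-y\|_\infty<2\}.$$

*(a) The points of $F_j$ are deathpoints.* We have $y\in I^+$ and $y+\varepsilon e_j\notin I^+$. By Lemma 7(1) and (H1), $y$ lies in a cube of side $2$ inside an upper facet of codirection $j$. The top vertex of this cube lies in the closure of $I$ and above $y$, hence below $h$. So the cube spans $[h_i-2,h_i]$ in each coordinate $i\in E\setminus\{j\}$. Deathpoints are dense in the cube and include $y$. A deathpoint remains one when a coordinate $k$ varies within $(\beta_k,\infty)$. Every point of $F_j$ therefore lies between two deathpoints, and Lemma 7(2) applies.

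*(b) The line through any $x\in F_j\cap\Lambda$ belongs to $L$.* Fix coordinates $i$ and $k$. If $y_k\le\beta_k+2$, then $x_k-x_i\le\beta_k+4-\alpha_i$, because $x\ge\alpha$. Otherwise $y_k=\rho(h)_k$, and Lemma 2 shows that the integer $x_k-x_i$ is less than $w_{ik}+4$. It is thus at most $w_{ik}+3\le\beta_k-\alpha_i+4$. In both cases (1) holds.

*(c) Every point of $F_j\cap\Lambda$ has the label $(j,h_j)$.* The sides of $F_j$ have the form $(y_k-2,y_k]$ or $(y_k-2,y_k+2)$. So such a point is a vertex of a unit cube in $F_j$. By (a) and (b), all vertices of this cube are deathpoints of the group.

*(d) The cell of $z=\lfloor y-y_n\mathbf 1\rfloor$ produces a corner above $y$.* Its tube contains $y$. For $x$ on one of its lines, the numbers $(x_k-y_k)-(x_n-y_n)$ lie in $(-1,1]$, so any two coordinates of $x-y$ differ by less than $2$. The last point below $h$ on such a line agrees with $y$ in some coordinate $j\in E$, and hence lies in $F_j$. Thus every line of the cell carries a labelled deathpoint.

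Let $c$ be the coordinatewise maximum of these deathpoints. It lies in the tube by Lemma 1. For each $k$, rounding $y$ down to $y_k\mathbf 1+\mathbb Z^n$ gives a point below $h$ on a line of the cell, so $c_k\ge y_k$. For $j\in E$, it follows that $c_j=h_j$ and that the label $(j,h_j)$ occurs in the cell. By Lemma 7 and (H2), no other label in coordinate $j$ occurs. No label occurs in a coordinate $k\notin E$, since there is no facet of codirection $k$ beyond $\beta_k$. So Step 2 produces exactly $c$, and $c\ge y\ge\rho(h)$.

For $g$, the mirror argument applies with $y=g$ and $E=\{1,\dots,n\}$. Since $g\in K$, the first case of (b) suffices.

**Printed labels.** Use $3$ in place of $2$ in the definitions of $y$ and $F_j$. Claims (a) and (b) follow as before, now with $r=3$. Claim (c) is needed only for the deathpoints $d$ of the cell in (d), and these satisfy $\|d-y\|_\infty<2$. Obtain $q$ from $d\in F_j$ by adding $1$ to each coordinate $k\notin\{j,n\}$ with $d_k\le y_k-1$. The flat set (2) then contains $d$ and lies in $F_j$. The rest of the proof is unchanged. ∎

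## 6 Matching functions for two parameters

For $n=2$, compatible matching functions are obtained in [8] from a case analysis of vineyard updates. Their existence also follows from algebraic stability.

**Proposition 8.** *Let $n=2$. There is a compatible matching function in which each group occupies a run of consecutive lines, and only bars of length at most $\delta$ lack a partner on a consecutive line of $L$. For every such matching function, $M$ and $\tilde M$ have the same barcodes on all grid lines.*

*Proof.* Parametrize the grid line $l_m$ by $t\mapsto(t+m/2,\ t-m/2)$. The slices along $l_m$ and $l_{m+1}$ are $\frac12$-interleaved. So their bars can be matched in such a way that endpoint parameters move by at most $\frac12$ and unmatched bars have length at most $1$. Along a chain of matched finite endpoints, the first coordinate is nondecreasing in $m$ and the second is nonincreasing. This gives (C1), and (C2) is clear.

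For the second assertion, we must show that $A_B$ meets no line of $L$ outside the run of $B$. Let $[b^*,d^*)\subset l_m$ be the last bar of the run, and suppose that $x\in A_B$ lies on $l_{m'}\in L$ with $m'>m$. Lemma 4 gives $b\le x<d$, and (C1) gives $b_2\ge b_2^*$ and $d_1\le d_1^*$. Then
$$m'=x_1-x_2<d_1^*-b_2^*\le m+1,$$
a contradiction. The other end of the run is symmetric. ∎

## 7 Counterexamples

These examples explain the corrections and are not used in the proofs. In each of them $\delta=1$ and $K=[-5,5]^n$.

**Example 1 (Infinite corners).** Let $I=[0,\infty)^2$. The birthpoints $(0,5)$ and $(0,6)$ lie on one cell and have the single label $(1,0)$. The second is outside $K$, so [8, Algorithm 4] creates the corner $(0,-\infty)$. The output then contains $(0,-1)$, although the bar on that line begins at $(1,0)$.

**Example 2 (Discarded endpoints).** Let $I=R_{(0,0),h}\cup R_{(1,-1),h}$ with $h=(\frac32,\frac12)$. Its birthpoints on grid lines are $(0,0)$, $(1,0)$ and $(1,-1)$. All three are labelled, and the middle one is labelled in both coordinates. The printed rule returns only the corners $(1,0)$ and $(1,-1)$, so the bar born at $(0,0)$ is lost.

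**Example 3 (Additional bars).** Let $M$ be the sum of the interval modules on $[0,\frac12)^3$ and $(1,1,0)+[0,\frac12)^3$. Each cube meets exactly one grid line, and these two lines are consecutive. Corresponding endpoints of the two bars have the same third coordinate, so matching them is compatible. Any convex set containing both bars contains $(1,0,0)$, and $M$ vanishes on the grid line through this point. Hence the equality in [8, Proposition 3(i)] fails, however a summand is built around these two bars.

**Example 4 (Printed labels).** Let $I=g+[0,2)^3$ with $g=(0,\frac12,\frac14)$. This cube is $1$-discretely presented in the sense of [8]. On its facet $\{x_1=0\}$, points of $\Lambda$ take only two values of $x_2$, while a flat set (2) of codirection $1$ needs three. These birthpoints lie on no other facet, so they receive no printed label. The corner $g$ is therefore never produced, and the recovery is not exact.

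## 8 Conclusion

The two error bounds for MMA follow from its behavior on the lattices contained in the grid. Exact recovery follows by examining one cell for each corner of a summand. We have not revisited the other results of [8]: the stability statement for pairs of filtrations, the criteria for a matching function to be induced, and the analysis of the vineyards algorithm.

## References

[1] U. Bauer and M. Lesnick. Induced matchings and the algebraic stability of persistence barcodes. *Journal of Computational Geometry* 6(2), 162–191, 2015.

[2] U. Bauer and L. Scoccola. Multi-parameter persistence modules are generically indecomposable. arXiv:2211.15306.

[3] A. Cerri, B. Di Fabio, M. Ferri, P. Frosini and C. Landi. Betti numbers in multidimensional persistent homology are stable functions. *Mathematical Methods in the Applied Sciences* 36, 1543–1557, 2013.

[4] F. Chazal, D. Cohen-Steiner, M. Glisse, L. Guibas and S. Oudot. Proximity of persistence modules and their diagrams. *Proceedings of the 25th Symposium on Computational Geometry*, 237–246, 2009.

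[5] T. K. Dey and C. Xin. Computing bottleneck distance for multi-parameter interval decomposable persistence modules. arXiv:1803.02869.

[6] C. Landi. The rank invariant stability via interleavings. In *Research in Computational Topology*, Springer, 2018.

[7] M. Lesnick and M. Wright. Interactive visualization of 2-D persistence modules. arXiv:1512.00180.

[8] D. Loiseaux, M. Carrière and A. J. Blumberg. Multi-parameter Module Approximation: an efficient and interpretable invariant for multi-parameter persistence modules with guarantees. arXiv:2206.02026. Statement numbers refer to the version with this title.

[9] K. Murota. *Discrete Convex Analysis*. SIAM, 2003.

[10] O. Vipond. Multiparameter persistence landscapes. *Journal of Machine Learning Research* 21, 2020. arXiv:1812.09935.
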